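\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\medskip\noindent{\bf step #1} #2.\par\smallskip}

\title[Minimal blow up for an inhomogeneous NLS]{Minimal blow up for an inhomogeneous mass critical NLS: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
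Rapha\"el and Szeftel proved that the equation $i\pa_tu+\Delta u+k(x)|u|^2u=0$ in $\RR^2$ has, for each energy above an explicit threshold, exactly one critical mass solution, up to phase, which blows up at a given time and at a given nondegenerate global maximum of $k$. We give a short proof of this theorem, including uniqueness in the whole energy class. Existence and the sharp asymptotics both follow from the almost monotonicity of the pseudo conformal energy. Uniqueness follows by subtracting the exact laws for the variance and the center of mass of two solutions. The only profile used is the ground state.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{nls}
i\pa_tu+\Delta u+k(x)|u|^2u=0,\qquad x\in\RR^2,
\end{equation}
where $k$ is real valued and $\max k=1$. Its $H^1$ solutions conserve the mass $\int|u|^2$ and the energy
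$$E(u)=\frac12\int|\nabla u|^2-\frac14\int k|u|^4 .$$
Let $Q\in H^1$ be the positive radial solution of $\Delta Q-Q+Q^3=0$, see \cite{Kw}, and let $M=\int Q^2$. By the sharp Gagliardo--Nirenberg inequality \cite{W1}, solutions of mass less than $M$ are global. The problem is to describe the solutions of mass exactly $M$ which blow up in finite time.

\subsection{The homogeneous case}

For $k\equiv1$, one such solution is
\begin{equation}\label{S}
S(t,x)=\frac1{|t|}Q\Big(\frac x{|t|}\Big)e^{i\frac{|x|^2}{4t}-\frac it},
\end{equation}
and Merle \cite{M1} showed that there is no other, up to symmetries. A brief form of the proof is due to Hmidi and Keraani \cite{HK}. If $u$ concentrates at the origin at $t=0$, a Cauchy--Schwarz inequality of Banica \cite{Ba} shows that $xu\in L^2$. The virial identity then shows that $e^{-i|x|^2/4t}u(t)$ has zero energy, so that this function is a ground state.

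\subsection{The inhomogeneous case}

For variable $k$, Merle \cite{M2} located the concentration point and gave a criterion of nonexistence. When $k$ is flat at its maximum, critical mass blow up solutions were constructed by Banica, Carles and Duyckaerts \cite{BCD}, and under weaker assumptions by Matsui \cite{Mat}. These two results exclude a nonzero Hessian and do not address uniqueness.

The case of a nondegenerate maximum was solved by Rapha\"el and Szeftel \cite{RS}. Their proof uses an approximate solution with an error of order five, modulation of seven parameters, a mixed energy/Morawetz functional, a local virial estimate, local smoothing, and a high order expansion of the generalized null space of the linearized operator. Their scheme has since been adapted to other problems, see for instance \cite{LMR} for existence and \cite{SZ,CSZ} for conditional uniqueness.\footnote{Uniqueness for a double power nonlinearity is announced in the title of the very recent preprint \cite{DP}, whose text was not available to us.} We know of no other proof of their theorem.

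\subsection{Statement of the result}

We work under the following hypothesis.

\medskip
\noindent{\bf Assumption (A).} $k\in\mathcal C^4\cap W^{1,\infty}(\RR^2,\RR)$, $k\le1$, and at some point $x_0$ we have $k(x_0)=1$ and $\nabla^2k(x_0)<0$.

\begin{theorem}[Existence and uniqueness of the critical element, \cite{RS}]\label{main}
Assume {\rm(A)} and let
$$E_0>E_*:=-\frac18\int\nabla^2k(x_0)(y,y)\,Q^4\,dy .$$
There exist $t_0<0$ and a solution $u\in\mathcal C([t_0,0),H^1)$ of \eqref{nls}, with mass $M$ and energy $E_0$, which blows up at $t=0$ and satisfies
\begin{equation}\label{conc}
|u(t)|^2\rightharpoonup M\delta_{x=x_0}\quad\text{as }t\to0 .
\end{equation}
Any two $H^1$ solutions with these properties differ by a constant phase. Moreover,
\begin{equation}\label{mom}
\Im\int\overline u\,\nabla u=O(|t|)\quad\text{as }t\to0 .
\end{equation}
\end{theorem}

\noindent{\bf Comments on Theorem \ref{main}}

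\smallskip
{\it 1. Scope.} In \cite{RS}, $k$ is also assumed to be $\mathcal C^5$ and bounded below by a positive constant, so Theorem \ref{main} contains the main theorem of that paper. The necessity of the condition $E_0>E_*$ comes out of the same proof, see Remark \ref{nec}.

\smallskip
{\it 2. Tools.} We use the Cauchy theory, the Strichartz estimates, the virial identities, and three classical properties of $Q$, all stated in section \ref{prelim}. No result of \cite{RS} is used, and none of the six tools listed above is needed. The only modulation equation is that of the phase. In exchange, the argument is tied to the virial algebra of the Schr\"odinger equation, while the method of \cite{RS} was designed to apply without it.

\smallskip
{\it 3. Connection to previous works.} Our starting point is the argument of \cite{M1,Ba,HK} recalled above. The conformal variables are those of \cite{BW,BCD}, and the construction by compactness goes back to \cite{M0}. Following a soliton through the exact law of its center of mass is in the spirit of \cite{BJ}. Uniqueness by an energy estimate on a difference follows \cite{Mar,RS}, and a weighted norm similar to ours appears in \cite{Mat}. Several ideas are taken from \cite{RS}: playing a monotonicity formula against the conservation of energy, averaging in time the derivative of the product of position and momentum, the cancellation \eqref{cancel}, and the use of the sign of the Hessian in an equation of the type \eqref{euler}. What is new is that these ideas are applied to exact integral quantities of the solution rather than to modulation parameters. The laws of these quantities have no error term when $k\equiv1$, which is why a rough description of the solution suffices.

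\subsection{Strategy of the proof}

Take $x_0=0$. In the variables $s=1/|t|$, $y=x/|t|$, the solution \eqref{S} becomes $e^{is}Q$, and $u$ becomes a solution $v$ of the cubic equation with coefficient $k(y/s)$.

\step1{Asymptotics of an arbitrary critical element}
The energy of $e^{-i|x|^2/4t}u$ is a sum $G=D+P$ of two nonnegative terms. The first controls the distance from $v$ to the ground states. The second is, up to a small error, $E_*$ plus a positive quadratic form in the position of the bubble. The virial identity gives $sG'=2D$ up to a small error, and the law of the center of mass forces $G\to E_*$. Thus $G$ is almost increasing and its limit is almost its least possible value. This gives $G-E_*=O(s^{-2})$, and $v$ is a ground state up to $O(s^{-2})$.

\step2{Existence}
The same bounds hold, uniformly in $n$, for the solutions with $v(n)=Q$. We let $n\to\infty$.

\step3{Uniqueness}
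Let $z$ be the difference of two solutions, after removal of their phases. The linearized energy shows that $z$ is almost tangent to the family of ground states. The laws of the variance and of the center of mass show that the tangential part of $z$ is bounded by the rest. Hence $z=0$.

\medskip
Section \ref{prelim} collects the preliminary facts. Steps 1 and 2 are carried out in section \ref{exist}, and step 3 in section \ref{uniq}.

\medskip
\noindent{\bf Notations.} We write $\|f\|=\|f\|_{L^2}$, $\la f,g\ra=\Re\int f\overline g$ and $\Lambda f=f+y\cdot\nabla f$. The space $\Sigma$ has norm $\|f\|_\Sigma=\|f\|_{H^1}+\|yf\|$. A prime denotes $d/ds$.

\section{Variational estimates and conformal variables}\label{prelim}

We translate $x_0$ to $0$ and set $B=-\nabla^2k(0)>0$. Replacing $u$ by $\ell u(\ell^2t,\ell x)$ and $k$ by $k(\ell x)$ multiplies both $E_0$ and $E_*$ by $\ell^2$. We may therefore assume that
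\begin{equation}\label{norm}
8(E_0-E_*)=\|yQ\|^2 .
\end{equation}
Since $k$ and $\nabla k$ are bounded, the following expansions, in which $c$ is a cubic form, hold on all of $\RR^2$:
\begin{equation}\label{taylor}
\begin{gathered}
1-k=\tfrac12Bx\cdot x+c(x)+O(|x|^4),\qquad \nabla k=-Bx+O(|x|^2),\\
x\cdot\nabla k=-Bx\cdot x-3c(x)+O(|x|^4).
\end{gathered}
\end{equation}

\subsection{Functions of critical mass}

Let
$$H(f)=\frac12\int|\nabla f|^2-\frac14\int|f|^4,\qquad Lf=-\Delta f+f-Q^2(2f+\overline f).$$
The function $Q$ and its derivatives decay exponentially, $H(Q)=0$ and $\int Q^4=2M$. The operator $L$ is symmetric for $\la\cdot,\cdot\ra$, and
\begin{equation}\label{ker}
L(iQ)=0,\qquad L(\pa_jQ)=0,\qquad L(\Lambda Q)=-2Q .
\end{equation}
We use three classical facts.
\begin{itemize}
\item[(Q1)] If $\|f\|^2=M$, then $H(f)\ge0$. See \cite{W1}.
\item[(Q2)] If $\|f_n\|^2=M$, $\|\nabla f_n\|=\|\nabla Q\|$ and $H(f_n)\to0$, then $f_n\to Q$ in $H^1$ up to translations and phases. See \cite{Li} and \cite[Lemma 1]{MR}.
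\item[(Q3)] If $f$ is orthogonal for $\la\cdot,\cdot\ra$ to $Q$, $iQ$, $y_1Q$, $y_2Q$ and $|y|^2Q$, then $\la Lf,f\ra\gtrsim\|f\|_{H^1}^2$. See \cite{W2} and \cite{Kw}.
\end{itemize}
We set
$$\T=\operatorname{span}_\RR\{iQ,\Lambda Q,\pa_1Q,\pa_2Q\},$$
and we measure distances to $\T$ in $H^1$.

\begin{lemma}[Coercivity]\label{coer}
{\rm(i)} For all $f\in H^1$,
$$\dist(f,\T)^2\lesssim|\la Lf,f\ra|+|\la f,Q\ra|\,\|f\|_{H^1}.$$
{\rm(ii)} Let $f\in H^1$ with $\|f\|^2=M$, and let $\mu=\|\nabla Q\|/\|\nabla f\|$. There exist $\gamma\in\RR$ and $\xi\in\RR^2$ such that
\begin{equation}\label{dec}
f(y)=\frac{e^{i\gamma}}\mu(Q+\e)\Big(\frac y\mu-\xi\Big),\qquad\|\e\|_{H^1}^2\lesssim\mu^2H(f).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{coer}]
(i) Subtracting $\la f,Q\ra Q/M$ from $f$ changes $\dist(f,\T)^2$ and $\la Lf,f\ra$ by $O(|\la f,Q\ra|\|f\|_{H^1})$, so we may assume that $f\perp Q$. By \eqref{ker} and $\T\perp Q$, adding an element of $\T$ to $f$ then changes neither side. Since $\la\Lambda Q,|y|^2Q\ra=-\|yQ\|^2$ and $\la\pa_jQ,y_lQ\ra=-\frac M2\delta_{jl}$, this element can be chosen so that (Q3) applies.

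(ii) By scaling, assume that $\mu=1$. The infimum over $(\gamma,\xi)$ of $\|\e\|_{H^1}$ is at most $2\|Q\|_{H^1}$. By (Q2), we need only consider the case where it is small, and it is then attained. At a minimizer, $\e$ is orthogonal in $H^1$ to $iQ$, $\pa_1Q$ and $\pa_2Q$. The two normalizations of $f$ give
$$|\la\e,Q\ra|+|\la\nabla\e,\nabla Q\ra|\lesssim\|\e\|_{H^1}^2 .$$
As $\la\nabla\Lambda Q,\nabla Q\ra=\|\nabla Q\|^2$, the three orthogonality relations and $\la\nabla\,\cdot\,,\nabla Q\ra$ define four independent linear forms on $\T$. Hence $\|\e\|_{H^1}\lesssim\dist(\e,\T)+\|\e\|_{H^1}^2$. Expanding $H+\frac12\|\cdot\|^2$ at its critical point $Q$ gives $2H(f)=\la L\e,\e\ra+O(\|\e\|_{H^1}^3)$, and we conclude by (i).
\end{proof}

We next recall the inequality of Banica \cite{Ba}. If $\|f\|^2=M$ and $\theta$ is real and Lipschitz, then (Q1) gives, for all $\tau\in\RR$,
\begin{equation}\label{phase}
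0\le H(e^{i\tau\theta}f)=H(f)+\tau\Im\int\overline f\,\nabla\theta\cdot\nabla f+\frac{\tau^2}2\|f\nabla\theta\|^2 .
\end{equation}
This also holds for quadratic $\theta$ if $f\in\Sigma$. Taking the discriminant, we get
\begin{equation}\label{banica}
\Big|\Im\int\overline f\,\nabla\theta\cdot\nabla f\Big|\le\sqrt{2H(f)}\,\|f\nabla\theta\| .
\end{equation}
Let $w$ be an $H^1$ solution of mass $M$ of an equation of the form \eqref{nls}, where the real bounded coefficient may depend on time. Let $\chi\ge0$ be bounded and $1$-Lipschitz. We have $\frac d{dt}\|\chi w\|^2=2\Im\int\overline w\,\nabla(\chi^2)\cdot\nabla w$. Thus \eqref{banica} with $\theta=\chi^2$ gives
\begin{equation}\label{flux}
\|\chi w(t_1)\|\le\|\chi w(t_2)\|+\int_{t_1}^{t_2}\sqrt{8H(w(t))}\,dt\qquad\text{for }t_1\le t_2 .
\end{equation}

\subsection{The exact laws in conformal variables}

We recall the standard facts about the flow, see \cite{Ca} and \cite{M2}. Equation \eqref{nls} is locally well posed in $H^1$, with uniqueness in $L^\infty_{loc}H^1$, and a solution can be continued as long as its $H^1$ norm stays bounded. If $u$ lies in $\Sigma$ at one time, then it is continuous with values in $\Sigma$, and $V=\int|x|^2|u|^2$ and $Y=\int x|u|^2$ satisfy
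\begin{equation}\label{virial}
\begin{aligned}
V_t&=4\Im\int\overline u\,x\cdot\nabla u,&\qquad V_{tt}&=16E(u)+2\int x\cdot\nabla k\,|u|^4,\\
Y_t&=2\Im\int\overline u\,\nabla u,& Y_{tt}&=\int\nabla k\,|u|^4 .
\end{aligned}
\end{equation}
The usual proof by truncation of the weight needs only $\nabla k\in L^\infty$, because $\int|x||u|^4\le\|xu\|\|u\|_{L^6}^3$. Finally, on an interval $I=[s,s+1]$, the Strichartz estimates and the embedding $W^{1,4}\subset L^\infty$ show that a solution of $i\pa_sf+\Delta f=F_1+F_2$ satisfies
\begin{equation}\label{stri}
\|f\|_{L^4(I,L^\infty)}\lesssim\|f(s)\|_{H^1}+\|F_1\|_{L^\infty(I,H^1)}+\|F_2\|_{L^\infty(I,W^{1,4/3})}.
\end{equation}

Let $u$ be a solution in $\Sigma$, with mass $M$ and energy $E$, on an interval of negative times. Define $v$ by
\begin{equation}\label{conf}
u(t,x)=s\,e^{i\frac{|x|^2}{4t}}\,v(s,sx),\qquad s=-\frac1t .
\end{equation}
Then $v$ is continuous in $\Sigma$, has mass $M$, and solves
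\begin{equation}\label{eqv}
i\pa_sv+\Delta v+k(y/s)|v|^2v=0 .
\end{equation}
For a function $f$ on $\RR^2$ we write
$$[f]=\int f(x)|u|^4dx=s^2\int f(y/s)|v|^4dy ,$$
and we introduce the following functions of $s$:
$$W=\int|y|^2|v|^2,\quad X=\int y|v|^2,\quad D=s^2H(v),\quad P=\tfrac14[1-k],\quad G=D+P .$$
Both $D$ and $P$ are nonnegative.

\begin{lemma}[Exact laws]\label{laws}
We have
\begin{gather}
\Big(\frac Ws\Big)'=\frac{8(G-E)}{s^2},\qquad\Big(\frac G{s^2}\Big)'=\frac{[x\cdot\nabla k]}{4s^3},\label{lawW}\\
X''=\frac{[\nabla k]}{s^3},\qquad s|X'|\lesssim\sqrt D,\qquad sX'-X=2\Im\int\overline u\,\nabla u .\label{lawX}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{laws}]
We have $D=H(e^{-i|x|^2/4t}u)$ and $E=H(u)+P$. Hence \eqref{phase} gives
$$G=E-\frac{V_t}{8t}+\frac V{8t^2}.$$
It follows that $(V/t)_t=8(E-G)$ and, by \eqref{virial}, that $(t^2G)_t=-\frac t4[x\cdot\nabla k]$. Since $V/t=-W/s$ and $\pa_t=s^2\pa_s$, this is \eqref{lawW}. The two identities in \eqref{lawX} follow from $X(s)=sY(-1/s)$ and \eqref{virial}. Finally $X'=2\Im\int\overline v\,\nabla v$ by \eqref{eqv}, and we apply \eqref{banica} with $\theta=y_j$.
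\end{proof}

\section{Sharp asymptotics and existence of critical elements}\label{exist}

\subsection{The a priori estimate}

We treat two kinds of solutions of mass $M$ at once, and we denote the energy by $E$ in both cases.
\begin{itemize}
\item[(I)] $u\in\mathcal C([t_0,0),H^1)$ is any solution which satisfies \eqref{conc}. We set $J=[s_0,\infty)$.
\item[(II)] $u=u_n$ is the solution for which $v(n)=Q$, that is, $u_n(-\frac1n,x)=nQ(nx)e^{-in|x|^2/4}$. We let $J$ be the part of $[s_0,n]$ on which $v$ is defined.
\end{itemize}

\begin{proposition}[Asymptotics in conformal variables]\label{asym}
In both cases $u(t)\in\Sigma$, and if $s_0$ is large enough, then on $J$
\begin{equation}\label{asW}
W=8(E-E_*)+O(s^{-2}).
\end{equation}
In case {\rm(I)} with $E=E_0$, and in case {\rm(II)}, the function $a=X/M$ and a suitable phase $\gamma(s)$ satisfy on $J$
\begin{equation}\label{asv}
\|e^{-i\gamma}v-Q(\cdot-a)\|_{H^1}+|a'|\lesssim\frac1{s^2},\qquad\|e^{-i\gamma}v-Q\|_\Sigma+|a|\lesssim\frac1s .
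\end{equation}
In case {\rm(II)}, neither $s_0$ nor the implicit constants depend on $n$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{asym}]
We first record the values at $s=n$ in case (II). At that time $D=0$, $W=\|yQ\|^2$ and $H(u)=\frac18\|yQ\|^2$. Also $P=E_*+O(n^{-2})$, by \eqref{taylor} and because $c$ is odd. By \eqref{norm},
\begin{equation}\label{end}
E=E_0+O(n^{-2}),\quad G(n)=E_*+O(n^{-2}),\quad W(n)=8(E-E_*)+O(n^{-2}).
\end{equation}

\step1{Rough bounds}
Since $E=H(u)+P$, both $H(u)$ and $P$ lie in $[0,E]$. Apply \eqref{flux} to $u$ with $\chi=\min(|x|,A)$. In case (I) let $t_2\to0$, so that $\|\chi u(t_2)\|\to0$ by \eqref{conc} and the conservation of mass. In case (II) take $t_2=-1/n$. Letting $A\to\infty$, we find $\|xu(t)\|\lesssim|t|$. Thus $u(t)\in\Sigma$ and $W\lesssim1$. Adding \eqref{phase} for $\tau=1$ and $\tau=-1$, with $\theta=|x|^2/4t$, gives $D\le2H(u)+W/4$. Hence
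\begin{equation}\label{rough}
W+|X|+D+P\lesssim1 .
\end{equation}

For each $s$, decompose $v(s)$ as in \eqref{dec} and set $\lambda=\mu/s$. No regularity of $\gamma$, $\xi$, $\e$ with respect to $s$ will be needed. The inequality $\|v\|^2\le\|yv\|\|\nabla v\|$ and \eqref{dec} give
\begin{equation}\label{mu}
\mu\lesssim\sqrt W\lesssim1,\qquad\|\e\|_{H^1}\lesssim\lambda\sqrt D\lesssim\frac1s .
\end{equation}
At this stage we have no lower bound on $\mu$. Changing variables,
\begin{equation}\label{chg}
\begin{gathered}
W=\mu^2\int|y+\xi|^2|Q+\e|^2,\qquad X=\mu\int(y+\xi)|Q+\e|^2,\\
[f]=\frac1{\lambda^2}\int f\big(\lambda(y+\xi)\big)|Q+\e|^4 .
\end{gathered}
\end{equation}
For $s_0$ large, the $L^2$ and $L^4$ norms of $Q+\e$ on the unit ball are bounded below. Suppose that $|\xi|\ge2$. The formula for $W$ gives $\mu|\xi|\lesssim1$, so that $\lambda(y+\xi)=O(1/s)$ on the unit ball. Since $1-k\ge0$ everywhere and $1-k(x)\gtrsim|x|^2$ near $0$, we obtain $|\xi|^2\lesssim P$. Therefore, in all cases,
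\begin{equation}\label{xi}
|\xi|\lesssim1,\qquad\mu\|(y+\xi)\e\|\le\sqrt W+\mu\|(y+\xi)Q\|\lesssim1 .
\end{equation}

\step2{Expansion of the exact laws}
Let
$$\delta=(D+|\xi|^2+\lambda^2)^{1/2},$$
so that $\delta\lesssim1$ and $\|\e\|_{H^1}\lesssim\lambda\delta$. Suppose that $|f(x)|\lesssim\min(|x|,|x|^m)$, with $m=1$ or $2$. We have $\big||Q+\e|^4-Q^4\big|\lesssim Q^3|\e|+|\e|^4$. Hence dropping $\e$ from the formula \eqref{chg} for $[f]$ produces an error bounded by a constant times
$$\lambda^{m-2}\|\e\|+\frac1\lambda\|(y+\xi)\e\|\,\|\e\|_{L^6}^3\lesssim\lambda^{m-1}\delta+\frac{\lambda^2\delta^3}\mu\lesssim\lambda^{m-1}\delta .$$
We use this with $m=2$ for $1-k$ and for $g=x\cdot\nabla k+2(1-k)$, and with $m=1$ for $\nabla k$. By \eqref{taylor}, $g=-c(x)+O(|x|^4)$. By parity, $\int c(y+\xi)Q^4dy=O(|\xi|)$. Recalling \eqref{lawW} and $\int Q^4=2M$, we obtain
\begin{align}
G-E_*&=D+\tfrac M4B\xi\cdot\xi+O(\lambda\delta),\label{G}\\
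sG'&=2D+\tfrac14[g]=2D+O(\lambda\delta),\label{mono}\\
\lambda[\nabla k]&=-2MB\xi+O(\lambda).\label{force}
\end{align}
Moreover, \eqref{chg} and \eqref{xi} give
\begin{equation}\label{X}
X=\mu M\xi+O(\|\e\|)=\mu\big(M\xi+O(\delta/s)\big).
\end{equation}

\step3{The limit of $G$ in case (I)}
By \eqref{mono}, $G'=2D/s+O(s^{-2})$. Since $G$ is bounded and $D\ge0$, we deduce that $\int_{s_0}^\infty D\,\frac{ds}s<\infty$ and that $G$ has a limit $G_\infty$. To find this limit, consider $\Phi=sX\cdot X'$, which is bounded by \eqref{lawX} and \eqref{rough}. From \eqref{lawX}, \eqref{force}, \eqref{X} and then \eqref{G},
\begin{align*}
s\Phi'&=sX\cdot X'+s^2|X'|^2+\frac X\mu\cdot\lambda[\nabla k]\\
&=-2M^2B\xi\cdot\xi+O\big(\sqrt D+s^{-1}\big)=-8M(G-E_*)+O\big(\sqrt D+s^{-1}\big).
\end{align*}
Integrate against $ds/s$ on $[s_0,\sigma]$. By Cauchy--Schwarz, $\int_{s_0}^\sigma\sqrt D\,\frac{ds}s\lesssim\sqrt{\log\sigma}$. Dividing by $\log\sigma$ and letting $\sigma\to\infty$, we find
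\begin{equation}\label{lim}
G_\infty=E_* .
\end{equation}

\step4{Sharp decay}
Let $\bar\delta(s)$ and $\bar\mu(s)$ be the suprema of $\delta$ and $\mu$ on $J\cap[s,\infty)$. We integrate \eqref{mono} from $s$ to the right end of $J$ and use $D\ge0$. The end value of $G$ is given by \eqref{lim} in case (I). In case (II) it is given by \eqref{end}, where $n^{-2}=\lambda(n)\delta(n)$. In both cases,
$$G(s)-E_*\le C\,\frac{\bar\mu(s)\bar\delta(s)}s .$$
Since $B>0$ and $\lambda^2\le\lambda\delta$, \eqref{G} now gives $\delta^2\lesssim\bar\mu\bar\delta/s$. The right side is nonincreasing in $s$, so $\bar\delta^2\lesssim\bar\mu\bar\delta/s$. Using \eqref{G} again, we conclude that
\begin{equation}\label{decay}
\delta\lesssim\frac{\bar\mu}s\lesssim\frac1s,\qquad|G-E_*|\lesssim\frac{\bar\mu^2}{s^2}.
\end{equation}
By \eqref{lawW}, the derivative of $\big(W-8(E-E_*)\big)/s$ is $8(G-E_*)/s^2$. We integrate it up to the right end of $J$, using \eqref{rough} in case (I) and \eqref{end} in case (II). This gives
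\begin{equation}\label{Wbar}
|W-8(E-E_*)|\lesssim\frac{\bar\mu^2}{s^2},
\end{equation}
which proves \eqref{asW}.

\step5{The weighted norm and the scale}
We now know that $H(v)\lesssim s^{-4}$, $\|\e\|_{H^1}\lesssim s^{-2}$ and $|\xi|\lesssim s^{-1}$. Write
$$v=q+r,\qquad q=\frac{e^{i\gamma}}\mu Q\Big(\frac y\mu-\xi\Big),$$
so that $\|r\|=\|\e\|$ and $\||y|^2q\|\lesssim1$. Fix $s\in J$. Since $(|y|-s)_+\le|y|^2/s$, we have $\|(|y|-s)_+\,q(\sigma)\|\lesssim1/s$ for all $\sigma\in J$. For $\sigma\ge s$, apply \eqref{flux} to $v$ with $\chi=\min((|y|-s)_+,A)$:
$$\|\chi v(s)\|\le\|\chi v(\sigma)\|+\frac Cs\le A\|\e(\sigma)\|+\frac{C'}s .$$
Let $\sigma\to\infty$ in case (I). In case (II) take $\sigma=n$, where $\e=0$. Then let $A\to\infty$. We obtain $\|(|y|-s)_+\,v(s)\|\lesssim1/s$, and hence
$$\|yr\|\le s\|r\|+\|(|y|-s)_+(v-q)\|\lesssim\frac1s .$$
It follows that
$$W=\|yq\|^2+2\la|y|^2q,r\ra+\|yr\|^2=\mu^2\|yQ\|^2+O(s^{-2}).$$
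In case (I) with $E=E_0$, and in case (II), we also have $W=\|yQ\|^2+O(s^{-2})$, by \eqref{asW}, \eqref{norm} and \eqref{end}. Thus $\mu=1+O(s^{-2})$. Then \eqref{X} gives $a=\xi+O(s^{-2})$, and \eqref{lawX} gives $|a'|\lesssim s^{-2}$. Together with the bounds on $\xi$, $\e$ and $yr$, this proves \eqref{asv}.
\end{proof}

\begin{remark}\label{nec}
In case (I) one necessarily has $E>E_*$. Otherwise \eqref{mu} and \eqref{Wbar} would give $\bar\mu^2\lesssim\bar\mu^2/s^2$, which is impossible for large $s$.
\end{remark}

\subsection{Existence of critical mass blow up solutions}

We now prove the existence part of Theorem \ref{main}, and \eqref{mom}.

By \eqref{asv}, the solutions $v_n$ of case (II) are bounded in $\Sigma$ on $J$, uniformly in $n$. By \eqref{conf}, $\|u_n(t)\|_\Sigma\lesssim1/|t|$ at the corresponding times. The continuation criterion then shows that $J=[s_0,n]$.

Let $t_0=-1/s_0$. On each compact subinterval of $[t_0,0)$, for large $n$, the sequence $u_n$ is bounded in $\Sigma$ and $\pa_tu_n$ is bounded in $H^{-1}$. The embedding $\Sigma\subset L^2\cap L^4$ is compact. By Ascoli's theorem, a subsequence converges in $L^2\cap L^4$, locally uniformly on $[t_0,0)$. Its limit $u\in L^\infty_{loc}([t_0,0),\Sigma)$ has mass $M$ and solves \eqref{nls}. By uniqueness for the Cauchy problem, $u\in\mathcal C([t_0,0),H^1)$.

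By weak lower semicontinuity, the corresponding function $v$ satisfies $\inf_\gamma\|e^{-i\gamma}v(s)-Q\|_\Sigma\lesssim1/s$. Thus $W\to\|yQ\|^2$. In particular $\|xu(t)\|\to0$, which implies \eqref{conc} and $\|\nabla u(t)\|\to\infty$. So $u$ falls under case (I), and \eqref{asW} gives $8(E(u)-E_*)=\|yQ\|^2$. By \eqref{norm}, $E(u)=E_0$.

Finally, by \eqref{lawX} and \eqref{asv}, every solution of type (I) with energy $E_0$ satisfies
$$2\Im\int\overline u\,\nabla u=M(sa'-a)=O(1/s),$$
which is \eqref{mom}.

\section{Uniqueness}\label{uniq}

From now on $u_1$ and $u_2$ denote two solutions of type (I) with energy $E_0$. An index $j=1,2$ marks the quantities attached to $u_j$. Constants may depend on the two solutions, and $s\ge s_0$ with $s_0$ large. Let
$$R(s,y)=Q\big(y-a_1(s)\big).$$
The integral $\int Q(\cdot-a_j)R$ is real and tends to $M$. Hence the phase in \eqref{asv} agrees, up to $O(s^{-2})$, with an argument of $\int v_jR$. We choose a $\mathcal C^1$ determination $\gamma_j(s)$ of this argument, and we set
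$$w_j=e^{-i\gamma_j}v_j,\qquad z=w_1-w_2 .$$
Then
\begin{equation}\label{w}
\la w_j,iR\ra=0,\qquad\|w_j-Q(\cdot-a_j)\|_{H^1}\lesssim\frac1{s^2},\qquad\|w_j-Q\|_\Sigma\lesssim\frac1s .
\end{equation}
The proof consists in comparing $\|z\|_{H^1}$, in both directions, with
$$\rho(s)=\dist(z(s),\T)+\frac{\|z(s)\|_\Sigma}s .$$

\subsection{Control of the tangential directions}

\begin{lemma}\label{tan}
Let $p\in\{2,\frac52\}$ and $s_*\ge s_0$. If $\rho(s)\le Ks^{-p}$ for all $s\ge s_*$, then
$$\|z(s)\|_{H^1}\lesssim Ks^{-p}\quad\text{for all }s\ge s_*,$$
with a constant independent of $K$ and $s_*$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tan}]
Write
$$z=i\alpha Q+\beta\Lambda Q+b\cdot\nabla Q+O_{H^1}(\rho),\qquad\alpha,\beta\in\RR,\quad b\in\RR^2 .$$
By \eqref{w}, $\la z,iQ\ra=\la z,i(Q-R)\ra=O(\|z\|/s)$, so $|\alpha|\lesssim\rho$. It remains to bound $\beta$ and $b$.

\step1{Linearization of the exact quantities}
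Let $\eta=|w_1-Q|+|w_2-Q|$. By \eqref{w}, $\|\eta\|+\|y\eta\|+\|\eta\|_{L^6}\lesssim1/s$. Pointwise,
\begin{align*}
|w_1|^2-|w_2|^2&=2Q\Re z+O(\eta|z|),\\
|w_1|^4-|w_2|^4&=4Q^3\Re z+O\big((Q^2\eta+\eta^3)|z|\big).
\end{align*}
The first relation gives
\begin{equation}\label{lin}
W_1-W_2=-2\|yQ\|^2\beta+O(\rho),\qquad Z:=X_1-X_2=-Mb+O(\rho).
\end{equation}
Now let $(f,m,f_\infty)$ be either $(x\cdot\nabla k,\,2,\,-By\cdot y)$ or $(\nabla k,\,1,\,-By)$. By \eqref{taylor} and the boundedness of $\nabla k$, the function $f_s(y)=s^mf(y/s)$ satisfies
$$|f_s|\lesssim\min(|y|^m,s|y|),\qquad|f_s-f_\infty|\lesssim|y|^{m+1}/s .$$
The second relation therefore gives
\begin{align*}
s^{m-2}\big([f]_1-[f]_2\big)&=\int f_s\big(|w_1|^4-|w_2|^4\big)\\
&=4\la f_\infty Q^3,z\ra+O\Big(\frac{\|z\|}s+\|\eta\|\|z\|+s\|\eta\|_{L^6}^3\|yz\|\Big)\\
&=4\la f_\infty Q^3,z\ra+O(\rho).
\end{align*}
The function $(By\cdot y)Q^3$ is orthogonal to $\T$. Indeed it is real and even, and an integration by parts shows that
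\begin{equation}\label{cancel}
\int(By\cdot y)Q^3\Lambda Q=\int(By\cdot y)\Big(Q^4+\frac14\,y\cdot\nabla(Q^4)\Big)=0 .
\end{equation}
On the other hand, $-4\int By\,Q^3\,(b\cdot\nabla Q)=2MBb$. With \eqref{lin}, we obtain
\begin{equation}\label{diff}
[x\cdot\nabla k]_1-[x\cdot\nabla k]_2=O(\rho),\qquad\frac{[\nabla k]_1-[\nabla k]_2}s=-2BZ+O(\rho).
\end{equation}

\step2{The scaling direction}
Subtract the laws \eqref{lawW} of the two solutions. Since the energies are equal,
$$\Big(\frac{G_1-G_2}{s^2}\Big)'=O\Big(\frac\rho{s^3}\Big),\qquad\Big(\frac{W_1-W_2}s\Big)'=\frac{8(G_1-G_2)}{s^2}.$$
The functions $G_j$ and $W_j$ are bounded. Integrating from infinity, we get first $|G_1-G_2|\lesssim Ks^{-p}$ and then $|W_1-W_2|\lesssim Ks^{-p}$. By \eqref{lin}, $|\beta|\lesssim Ks^{-p}$.

\step3{The translation directions}
By \eqref{lawX} and \eqref{diff},
\begin{equation}\label{euler}
s^2Z''+2BZ=O(\rho).
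\end{equation}
The nonnegative quantity $\mathcal E=s^2|Z'|^2+2BZ\cdot Z$ tends to $0$ by \eqref{asv}, and
$$\mathcal E'=2s|Z'|^2+2Z'\cdot(s^2Z''+2BZ)\ge-C\,\frac\rho s\sqrt{\mathcal E}.$$
Hence $|Z(s)|\lesssim\sqrt{\mathcal E(s)}\lesssim\int_s^\infty\rho(\sigma)\frac{d\sigma}\sigma\lesssim Ks^{-p}$. By \eqref{lin}, $|b|\lesssim Ks^{-p}$.
\end{proof}

By \eqref{w} and $|a_j|\lesssim1/s$, we have $\|z\|_\Sigma\lesssim1/s$ and $z=(a_2-a_1)\cdot\nabla Q+O_{H^1}(s^{-2})$. Thus $\rho\lesssim s^{-2}$, and a first use of Lemma \ref{tan}, with $p=2$, gives
\begin{equation}\label{close}
\|z\|_{H^1}+\|w_1-R\|_{H^1}+\|w_2-R\|_{H^1}\lesssim\frac1{s^2}.
\end{equation}

\subsection{Energy estimate for the difference}

\begin{lemma}\label{trans}
Let $s_*\ge s_0$. If $\|z(s)\|_{H^1}\le Ns^{-2}$ for all $s\ge s_*$, then
$$\rho(s)\lesssim Ns^{-5/2}\quad\text{for all }s\ge s_*,$$
with a constant independent of $N$ and $s_*$.
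\end{lemma}

\begin{proof}[Proof of Lemma \ref{trans}]
We use the norm $\|f\|_*=\|f\|_{H^1}+\|f\|_{L^\infty}$, which satisfies $\|fg\|_*\lesssim\|f\|_*\|g\|_*$. Let $\kappa(s,y)=k(y/s)$. This function is bounded in $W^{1,\infty}$, uniformly in $s$. By \eqref{taylor} and \eqref{asv},
\begin{equation}\label{small}
\|(1-\kappa)R\|_*+\|\pa_sR\|_*\lesssim s^{-2}.
\end{equation}

\step1{The phases and the equation for $z$}
With $\omega_j=\gamma_j'-1$, we have
$$i\pa_sw_j+\Delta w_j=(1+\omega_j)w_j-\kappa|w_j|^2w_j .$$
Pair this equation with $R$. Since $\la iw_j,R\ra=0$ for all $s$ and $\Delta R-R=-R^3$,
$$\omega_j=\frac{\la\kappa|w_j|^2w_j,R\ra-\la w_j,R^3\ra-\la iw_j,\pa_sR\ra}{\la w_j,R\ra}.$$
The right side is a Lipschitz function of $w_j$ on a small $H^1$ ball centered at $R$, uniformly in $s$. Its value at $R$ is $O(s^{-2})$ by \eqref{small}. Setting $\omega=\omega_1-\omega_2$, we deduce from \eqref{close} that
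\begin{equation}\label{omega}
|\omega_j|\lesssim s^{-2},\qquad|\omega|\lesssim\|z\|_{H^1}.
\end{equation}
The difference $z$ solves
\begin{equation}\label{eqz}
i\pa_sz+\Delta z=(1+\omega_1)z+\omega w_2-\kappa\big(|w_1|^2+|w_2|^2\big)z-\kappa w_1w_2\overline z .
\end{equation}
With $L_Rf=-\Delta f+f-R^2(2f+\overline f)$, this reads
\begin{equation}\label{eqzL}
i\pa_sz=L_Rz+\omega R+F,
\end{equation}
where
$$F=\omega_1z+\omega(w_2-R)+\big(2R^2-\kappa|w_1|^2-\kappa|w_2|^2\big)z+\big(R^2-\kappa w_1w_2\big)\overline z .$$
Let $h=\|w_1-R\|_*+\|w_2-R\|_*$. By \eqref{small} and \eqref{omega},
\begin{equation}\label{F}
\|F\|_{H^1}\lesssim(s^{-2}+h+h^2)\|z\|_* .
\end{equation}

\step2{Bounds on unit time intervals}
By the H\"older and Sobolev inequalities, $\|f_1f_2f_3\|_{W^{1,4/3}}\lesssim\prod_l\|f_l\|_{H^1}$. The right side of \eqref{eqz} is thus $O(\|z\|_{H^1})$ in $H^1+W^{1,4/3}$. Similarly, by \eqref{close}, \eqref{small} and \eqref{omega},
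$$(i\pa_s+\Delta)(w_j-R)=w_j-R+\omega_jw_j-i\pa_sR+(1-\kappa)R^3-\kappa\big(|w_j|^2w_j-R^3\big)$$
is $O(s^{-2})$ in the same space. Hence \eqref{stri} gives, for $s\ge s_*$,
\begin{equation}\label{L4}
\Big(\int_s^{s+1}h^4\Big)^{1/4}\lesssim\frac1{s^2},\qquad\Big(\int_s^{s+1}\|z\|_*^4\Big)^{1/4}\lesssim\frac N{s^2}.
\end{equation}
We use \eqref{F}, \eqref{L4} and H\"older's inequality on consecutive unit intervals, and sum:
\begin{equation}\label{sum}
\int_s^\infty\|F\|_{H^1}\|z\|_{H^1}\lesssim\frac{N^2}{s^5},\qquad\int_s^\infty\|z\|_*^2\lesssim\frac{N^2}{s^3}.
\end{equation}

\step3{The linearized energy}
Since $L_R(iR)=0$, equation \eqref{eqzL} gives
$$\frac d{ds}\la L_Rz,z\ra=-2\la L_Rz,iF\ra-\big\la\pa_s(R^2)(2z+\overline z),z\big\ra .$$
To justify this identity in integrated form, regard \eqref{eqzL} as a linear equation with source $\omega R+F\in L^1_{loc}H^1$, and approximate the data and the source by smooth functions. We integrate from infinity and use \eqref{small} and \eqref{sum}:
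$$|\la L_Rz,z\ra|\lesssim N^2s^{-5}.$$
The two masses are equal, so $\la z,w_1+w_2\ra=0$, and \eqref{close} gives $|\la z,R\ra|\lesssim Ns^{-4}$. Now apply Lemma \ref{coer}(i) to $z(\cdot+a_1)$. It shows that $z$ is at distance $O(Ns^{-5/2})$ from the translate of $\T$ by $a_1$. The generators of this space are within $O(1/s)$ of those of $\T$ in $H^1$. Hence
\begin{equation}\label{dist}
\dist(z,\T)\lesssim Ns^{-5/2}+s^{-1}\|z\|_{H^1}\lesssim Ns^{-5/2}.
\end{equation}

\step4{The weighted norm}
From \eqref{eqz}, after truncating the weight and passing to the limit,
$$\frac d{ds}\|yz\|^2=4\Im\int\overline z\,y\cdot\nabla z+2\omega\Im\int|y|^2w_2\overline z-2\Im\int\kappa|y|^2w_1w_2\overline z^2 .$$
In the first integral, write $\nabla z=\nabla\zeta+\nabla(z-\zeta)$, where $\zeta$ is the point of $\T$ nearest to $z$. Since $\|y\cdot\nabla\zeta\|\lesssim\|z\|_{H^1}$, this integral is $O\big(\|z\|_{H^1}^2+\dist(z,\T)\|yz\|\big)$. In the second, write $w_2=Q+(w_2-Q)$. By \eqref{w} and \eqref{omega}, that term is $O\big(\|z\|_{H^1}^2+s^{-1}\|z\|_{H^1}\|yz\|\big)$. The third is $O\big(\|yw_1\|\|yw_2\|\|z\|_{L^\infty}^2\big)$. With \eqref{dist}, we obtain
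$$\Big|\frac d{ds}\|yz\|^2\Big|\lesssim\|z\|_*^2+Ns^{-5/2}\|yz\| .$$
Let $\nu(s)=\sup_{\sigma\ge s}\|yz(\sigma)\|$, which is finite and tends to $0$ by \eqref{w}. Integrating from infinity and using \eqref{sum}, we get $\nu^2\lesssim N^2s^{-3}+Ns^{-3/2}\nu$. Thus $\|yz\|\lesssim Ns^{-3/2}$. Together with \eqref{dist}, this proves the lemma.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

For $s_*\ge s_0$, let
$$N=\sup_{s\ge s_*}s^2\|z(s)\|_{H^1},$$
which is finite by \eqref{close}. Lemma \ref{trans}, followed by Lemma \ref{tan} with $p=\frac52$, gives $\|z(s)\|_{H^1}\le CNs^{-5/2}$ for $s\ge s_*$, with $C$ independent of $s_*$. Hence
$$N\le Cs_*^{-1/2}N,$$
and $N=0$ if $s_*$ is large. So $w_1=w_2$ on $[s_*,\infty)$, and by \eqref{omega}, $\gamma_1-\gamma_2$ is equal there to a constant $\gamma_0$. Therefore $u_1=e^{i\gamma_0}u_2$ near $t=0$. By uniqueness for the Cauchy problem, the same holds wherever both solutions are defined. Theorem \ref{main} is proved. \qed

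\end{document}
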